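\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Landau damping for the screened Vlasov--Poisson system in $\R^d$, $d\ge3$, without regularity of the perturbation}
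\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Penrose-stable equilibria of the screened Vlasov--Poisson system in $\R^d$, $d\ge3$, are asymptotically stable under perturbations that are small in a localized $L^q$ norm, for every $q>q_d=\max\{d/2,d/(d-2)\}$. For $q<q_d$ there are arbitrarily small stationary signed perturbations. Huang, Nguyen and Xu showed that the density decays as under free transport when the data are small in $C^{1,a}$, $a>(\sqrt5-1)/2$. We obtain the same rates in $L^p$, $1<p<\infty$, for localized data that are merely bounded and have small $L^1$ norm. In $L^\infty$ the rate $t^{-d}$ is multiplied by the truncated Dini integral of the modulus of continuity of the data, and this factor is attained near every stable equilibrium. The stability results include the model with massless electrons.
\end{abstract}

\section{Introduction}
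We consider the Vlasov--Poisson system
\[
\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=0,\qquad E=-\nabla_xU,\qquad -\Delta U+U=\int_{\R^d}F\,dv-1+A(U)
\]
for $(x,v)\in\R^d\times\R^d$, $d\ge3$. The choice $A=0$ gives the screened system, and $A(U)=1+U-e^U$ describes ions among massless electrons. Every $\mu(v)$ of unit mass is a steady state. Writing $F=\mu+f$ leads to
\begin{equation}\label{eq}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=-E\cdot\nabla_v\mu,\qquad f|_{t=0}=f_0,\\
E=-\nabla_xU,\qquad -\Delta U+U=\rho+A(U),\qquad \rho=\int_{\R^d}f\,dv.
\end{cases}
\end{equation}
We write $\jb{\cdot}=1+|\cdot|$. The following hypotheses are implied by those of \cite{HNX1}.

\begin{assumption}\label{A1}
The Penrose condition $\inf_{\tau\in\R,\,\xi\ne0}|1-\widetilde K(\tau,\xi)|>0$ holds, where
\[
\widetilde K(\tau,\xi)=\frac{K_0(\tau,\xi)}{1+|\xi|^2},\qquad K_0(\tau,\xi)=\int_0^\infty e^{-i\tau t}\,i\xi\cdot\widehat{\nabla\mu}(t\xi)\,dt .
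\]
\end{assumption}
\begin{assumption}\label{A2}
$\mu\in L^1$, $\int\mu=1$, and $\jb v^{d+4}\nabla^j\mu\in L^1$ for $1\le j\le d+5$.
\end{assumption}
\begin{assumption}\label{A3}
$A\in C^1(\R)$, $A(0)=0$, and $|A'(y)|\le C_A|y|$ for $|y|\le1$.
\end{assumption}

On the torus, nonlinear Landau damping was proved by Mouhot and Villani \cite{MV} for analytic and Gevrey data. In the whole space dispersion helps, as Bardos and Degond \cite{BD} showed near vacuum. Bedrossian, Masmoudi and Mouhot \cite{BMM} proved damping for the screened system with Sobolev data. Han-Kwan, Nguyen and Rousset \cite{HNR} treated Lipschitz data and obtained
\begin{equation}\label{HNRest}
\|\rho(t)\|_{L^1}+\jb t^d\|\rho(t)\|_{L^\infty}\lesssim\eps\log(2+t);
\end{equation}
see \cite{TN} for higher derivatives. Huang, Nguyen and Xu \cite{HNX1} removed the logarithm. They bound
\begin{equation}\label{anorm}
\|\rho\|_a=\sum_{p=1,\infty}\sup_{t\ge0}\ \jb t^{d/p'}\Big(\|\rho(t)\|_{L^p}+\jb t^a\|\rho(t)\|_{\dot B^a_{p,\infty}}\Big),\qquad \frac1p+\frac1{p'}=1,
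\end{equation}
for $a\in(\frac{\sqrt5-1}2,1)$, provided that $f_0$, $\nabla_{x,v}f_0$ and their maximal H\"older quotients of order $a$ are small in $L^1_{x,v}\cap L^1_xL^\infty_v\cap L^1_vL^\infty_x$. They later treated $d=2$ for $C^{1,a}$ data \cite{HNX2}. Wang, Xiao and Xiong \cite{WXX} considered two species with large quasi-neutral data in $W^{2,\infty}$. For the unscreened problem see \cite{IPWW,IN}.

To our knowledge, all previous results on \eqref{eq} use at least one derivative of $f_0$. Near vacuum, Iacobelli, Rossi and Widmayer \cite[Section 2]{IRW} observed that a weighted $L^\infty$ bound suffices to close the decay estimates. In that setting there is neither a linear response nor a reaction term, and these are the two places where regularity is used in \cite{HNR,HNX1}. Local well-posedness with $L^{d+}$ density and fractional regularity in $v$ is studied in \cite{QHN}.

Our aim is to remove the regularity assumption, to find how much integrability is needed, and to decide when the logarithm in \eqref{HNRest} is really present.

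\begin{notation}
Let $Q_j=j+[0,1)^d$ for $j\in\mathbb Z^d$. For $1\le p,q\le\infty$ put
\[
\|f\|_{\cX_q}=\|f\|_{L^1(\R^{2d})}+\sum_j\|f\|_{L^q(Q_j\times\R^d)}+\sum_j\|f\|_{L^q(\R^d\times Q_j)},\qquad
\|g\|_{p,t}=\jb t^{d/p'}\|g\|_{L^p(\R^d)} .
\]
Thus $\|\rho(t)\|_{p,t}\lesssim1$ is the decay of free transport. H\"older's inequality gives
\begin{equation}\label{Xint}
\|f\|_{\cX_p}\lesssim\|f\|_{L^1}^{1-q'/p'}\|f\|_{\cX_q}^{q'/p'},\qquad 1\le p<q\le\infty.
\end{equation}
A \emph{solution} of \eqref{eq} is a distributional solution such that $f\in L^\infty_{loc}([0,\infty);L^1\cap L^q)$ is weakly continuous in time, $\rho\in L^\infty_{loc}([0,\infty);L^q)$, and $|U|\le\min\{1,1/(2C_A)\}$. The last condition gives $|A'(U)|\le1/2$, so that $\rho$ determines $U$.
\end{notation}

Set $q_d=\max\{\frac d2,\frac d{d-2}\}$, so that $q_3=3$ and $q_d=d/2$ for $d\ge4$. Assumptions \ref{A1}--\ref{A3} are in force throughout.

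\begin{theorem}\label{T1}
Let $q_d<q<\infty$. There is $\eps_0>0$ such that, if $\eps:=\|f_0\|_{\cX_q}\le\eps_0$, then \eqref{eq} has a global solution with
\begin{equation}\label{T1a}
\|E(t)\|_{p,t}+\|\nabla E(t)\|_{p,t}\lesssim_p\eps\quad(1<p\le q),\qquad
\|\rho(t)\|_{p,t}\lesssim\eps\log(2+t)\quad(1\le p\le q),
\end{equation}
and $f(t,x+tv,v)$ converges strongly in $L^q(\R^{2d})$ as $t\to\infty$. If $q>d$, which is automatic for $d=3$, then
\begin{equation}\label{T1b}
\|\rho(t)\|_{p,t}\lesssim_p\eps\qquad(1<p\le q),
\end{equation}
and $\|\rho(t)\|_{L^1}\lesssim_\beta\eps+\|\jb v^\beta f_0\|_{L^1}$ for every $\beta>0$.
\end{theorem}

For bounded data we also describe the endpoints. Define
\[
\omega(\varrho)=\sup_{z\in\R^{2d},\,|z|\le\varrho}\|f_0(\cdot+z)-f_0\|_{\cX_\infty}.
\]
One always has $\omega\lesssim\|f_0\|_{\cX_\infty}$. We do not assume that $\omega(0+)=0$.

\begin{theorem}\label{T2}
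Let $d<q<\infty$, $\|f_0\|_{\cX_q}\le\eps_0$ and $M:=\|f_0\|_{\cX_\infty}\le M_0$, where $M_0$ is arbitrary. Then \eqref{eq} has exactly one solution with $\rho\in L^\infty_{loc}([0,\infty);L^\infty)$. It satisfies the conclusions of Theorem \ref{T1} and the following bounds, with constants depending on $M_0$.
\begin{enumerate}
\item[(i)] $\|\rho(t)\|_{p,t}\lesssim_pM$ for $1<p<\infty$, and $\|E(t)\|_{p,t}\lesssim M$ for $1\le p\le\infty$.
\item[(ii)] $\displaystyle\|\rho(t)\|_{L^1}+\jb t^d\|\rho(t)\|_{L^\infty}\lesssim\mathcal D(t):=M+\int_{1/\jb t}^1\omega(\varrho)\frac{d\varrho}\varrho$.
\item[(iii)] If $\omega(\varrho)\le M_1\varrho^a$ for some $a\in(0,1)$ and $M_1\in[M,M_0]$, then $\|\rho\|_a+\|U\|_a\lesssim_aM_1$.
\end{enumerate}
\end{theorem}

Neither the factor $\mathcal D(t)$ nor the exponent $q_d$ can be improved.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] Let $\omega_*:(0,1]\to(0,1]$ be nondecreasing. There are $c,C>0$ such that for every small $\delta>0$ there is a datum $0\le f_0\le\delta$, supported in a fixed ball, with $\omega(\varrho)\le C\delta(\omega_*(\varrho)+\varrho^{1/20})$ for $\varrho\le1$, whose solution satisfies
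\[
t^d\|\rho(t)\|_{L^\infty}\ge\delta\Big(c\int_{1/t}^1\omega_*(\varrho)\frac{d\varrho}\varrho-C\Big)\qquad\text{for all }t\ge1 .
\]
\item[(ii)] Let $\mu=(2\pi)^{-d/2}e^{-|v|^2/2}$, $A=0$ and $1\le q<q_d$. There are smooth time-independent solutions $f\in\cX_\infty$ of \eqref{eq} with $E\not\equiv0$ and $\|f\|_{\cX_q}$ arbitrarily small.
\end{enumerate}
\end{theorem}

\begin{remark}
A H\"older quotient controls the oscillation on a unit cube. Hence the norm of the data in \cite{HNX1} dominates $\|f_0\|_{\cX_\infty}+\|\nabla_{x,v}f_0\|_{\cX_\infty}$, and so dominates $\omega(\varrho)/\varrho$. Theorem \ref{T2}(iii) therefore contains the bound on \eqref{anorm} in \cite[Theorem 1.2]{HNX1}, for every $a\in(0,1)$ and with one derivative less. By \eqref{Xint}, only $\|f_0\|_{L^1}$ has to be small in Theorem \ref{T2}, in terms of $M_0$. We do not revisit the higher-order estimates of \cite{HNX1}.
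\end{remark}

\begin{remark}
Suppose that $|f_0|\le M_0\jb x^{-N}\jb v^{-N}$ with $N>d$ and that $\|f_0\|_{L^1}$ is small. Then $\rho$ decays at the free rate in every $L^p$, $1\le p<\infty$, and also in $L^\infty$ if $\omega$ satisfies Dini's condition. The choice $\omega_*=1$ shows that the logarithm in \eqref{HNRest} is sharp for bounded data. The choice $\omega_*(\varrho)=1/\log(e/\varrho)$ shows that the rate $t^{-d}$ fails for some continuous, compactly supported data.
\end{remark}

\begin{remark}
We leave open the case $q=q_d$, and the validity of \eqref{T1b} for $d\ge4$ and $d/2<q\le d$. As in \cite{HNX1}, no sign condition is imposed in Theorem \ref{T1}. The examples in Theorem \ref{T3}(ii) do not satisfy $\mu+f\ge0$, and we do not know whether this condition allows smaller $q$.
\end{remark}

We now describe the proof. The splitting of the density into an initial data term, a reaction term and a linear response is that of \cite{HNR,HNX1}. Those papers change variables through the map $v\mapsto X_{s,t}(x,v)$ given by the characteristics, which requires a Lipschitz field. Our field has only Sobolev regularity. Following an idea of Crippa and De Lellis \cite{CDL}, we integrate the maximal function of $\nabla E$ along characteristics. We stop a characteristic when this integral reaches a fixed threshold. Before the stopping time, $v\mapsto X_{s,t}(x,v)$ has a Lipschitz inverse, which gives a dispersive estimate. That estimate shows in turn that, for fixed $x$, the stopped velocities have measure $O(t^{-d})$.

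For $d=3$ the resulting bound on the reaction term diverges logarithmically in time. In $L^p$ with $p<\infty$, velocity averaging \cite{GLPS} removes the divergence. In $L^\infty$ we show that the time $s$ contributes essentially only to frequencies near $s/t$. For the linear response we use that, on densities of free transport, it acts as a singular integral along rays.

Section \ref{S2} reduces \eqref{eq} to a fixed point problem, and Section \ref{S3} treats the linear response. Section \ref{S4} contains the stopping argument. The initial data and the reaction term are estimated in Sections \ref{S5} and \ref{S6}. The theorems are proved in Sections \ref{S7} and \ref{S8}. The classical results (A1)--(A4) that we use are stated in the Appendix.

\begin{notation}
Implicit constants may depend on $d,\mu,A,q$, and $c>0$ denotes a small constant. We write $\delta_\alpha g=g(\cdot+\alpha)-g$ and $[S]_p=\sup_{t\ge0}\|S(t)\|_{p,t}$. The Hardy--Littlewood maximal operator is $\cM$. For $\lambda\in2^{\mathbb Z}$, $P_\lambda$ is the Littlewood--Paley projection to $\lambda/2\le|\xi|\le2\lambda$, and $\Lambda=\lambda\jb t$. For $1\le p\le\infty$,
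\begin{equation}\label{LPbasic}
\|P_\lambda g\|_{L^p}\lesssim\sup_{|\alpha|\le1/\lambda}\|\delta_\alpha g\|_{L^p},\qquad
\|\nabla^j(1-\Delta)^{-1}P_\lambda g\|_{L^p}\lesssim\lambda^j\jb\lambda^{-2}\|P_\lambda g\|_{L^p}.
\end{equation}
We put $J_t=\{s\in[0,t]:\jb s\ge\jb t/2\}$ and $d\nu=\jb v^{-d-1}dv$. Assumption \ref{A2} and the embedding $W^{d,1}\subset L^\infty$ give $|\nabla^j\mu|\lesssim\jb v^{-d-1}$ for $0\le j\le3$.
\end{notation}

\section{Reduction to a fixed point problem}\label{S2}
Let $B$ be the kernel of $(1-\Delta)^{-1}$ and $\mathbf k=(B,\nabla B)$. The function $\Theta(D)=D\log(e+1/D)$ is increasing and concave. If $|y-y'|\le D$, then by joining $y$ to $y'$ outside the ball of radius $\min\{|y|,|y'|\}$ one finds
\begin{equation}\label{kD}
|\mathbf k(y)-\mathbf k(y')|\le\mathbf k_D(y)+\mathbf k_D(y'),\qquad
\mathbf k_D(y)=C\frac{e^{-|y|/2}}{|y|^{d-1}}\min\Big\{1,\frac D{|y|}\Big\},
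\end{equation}
and $\|\mathbf k_D\|_{L^1}\lesssim\Theta(D)$. Let $\fg$ be bounded on bounded time intervals, $U=(1-\Delta)^{-1}\fg$ and $E=-\nabla U$. Then $E$ is bounded on such intervals and
\begin{equation}\label{loglip}
|E(t,y)-E(t,y')|\lesssim\|\fg(t)\|_{L^\infty}\Theta(|y-y'|).
\end{equation}
Hence the equations
\[
\partial_sX_{s,t}=V_{s,t},\qquad\partial_sV_{s,t}=E(s,X_{s,t}),\qquad(X_{t,t},V_{t,t})=(x,v)
\]
define measure-preserving homeomorphisms $\Phi_{s,t}=(X_{s,t},V_{s,t})$ of $\R^{2d}$. The first line of \eqref{eq} is solved by
\begin{equation}\label{duh}
f(t)=f_0\circ\Phi_{0,t}-\int_0^t\big(E(s)\cdot\nabla\mu\big)\circ\Phi_{s,t}\,ds .
\end{equation}
When $(t,x,v)$ is fixed we abbreviate
\[
\ell_s=x-(t-s)v,\qquad X_s=X_{s,t}(x,v)=\ell_s+Y_s,\qquad V_s=V_{s,t}(x,v)=v+W_s .
\]
Thus $Y_s=\int_s^t(\tau-s)E(\tau,X_\tau)\,d\tau$ and $W_s=-\int_s^tE(\tau,X_\tau)\,d\tau$. Define
\begin{gather*}
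\cI(t,x)=\int f_0(X_0,V_0)\,dv,\qquad R_s=E(s,\ell_s)\cdot\nabla\mu(v)-E(s,X_s)\cdot\nabla\mu(V_s),\\
\cR_s(t,x)=\int R_s\,dv,\qquad\cR(t,x)=\int_0^t\cR_s(t,x)\,ds .
\end{gather*}
Let $K$ and $G$ be the kernels with space-time Fourier transforms $\widetilde K$ and $\widetilde G=\widetilde K/(1-\widetilde K)$. Convolutions with them are in $(t,x)$, and functions are extended by zero to $t<0$. Integrating \eqref{duh} in $v$ gives $\rho=\cI+\cR+K*\fg$.

Given a source $S(t,x)$, we set
\begin{equation}\label{defF}
\fg=S+G*S,\qquad U=(1-\Delta)^{-1}\fg,\qquad E=-\nabla U,\qquad\cF(S)=\cI+\cR+A(U).
\end{equation}
Then $\fg=S+K*\fg$. If $S=\cF(S)$, it follows that $\rho=\fg-A(U)$, so \eqref{duh} solves \eqref{eq}.

We shall also use an identity of the kind introduced by Lions and Perthame \cite{LP}. If $g$ is constant along characteristics and $\sigma\in\R$, then
\begin{equation}\label{LPid}
\partial_\tau\int g(\tau,x-(\sigma-\tau)v,v)\,dv=-(\sigma-\tau)\dv_x\int(Eg)(\tau,x-(\sigma-\tau)v,v)\,dv .
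\end{equation}
To see this, differentiate $\iint g(\tau,y,v)\varphi(y+(\sigma-\tau)v)\,dy\,dv$ for a test function $\varphi$.

\section{Estimates for the kernel $G$ and the linear response}\label{S3}
The pointwise bound below is \cite[Lemma 3.5]{HNX1}. We include a short proof under our hypotheses.

\begin{lemma}\label{Lker}
The kernel $G$ is supported in $t\ge0$, and $G_\lambda=P_\lambda G$ satisfies
\[
|G_\lambda(t,x)|\lesssim\lambda^{d+1}\jb\lambda^{-2}(1+\lambda t+\lambda|x|)^{-d-2}.
\]
\end{lemma}
\begin{proof}
For $\xi\ne0$, the function $1-\widetilde K(\cdot,\xi)$ is holomorphic in $\operatorname{Im}\tau<0$, tends to $1$ at infinity and has no real zero. Its number of zeros is therefore locally constant in $\xi$, and it is zero for large $|\xi|$. This gives the support property.

The symbol $K_0$ is homogeneous of degree zero. Let $|\xi|\sim1$. A derivative of $K_0$ of order at most $d+2$ is a combination of integrals $\int_0^\infty e^{-i\tau t}t^j(\nabla^l\widehat{\nabla\mu})(t\xi)\,dt$ with $l\le j\le d+2$. The amplitudes vanish at $t=0$, and they belong to $W^{2,1}(0,\infty)$ by Assumption \ref{A2}. So these integrals are $O(\jb\tau^{-2})$. By Assumption \ref{A1}, the derivatives of order at most $d+2$ of $\widetilde G(\lambda\tau,\lambda\xi)$ are $O(\jb\lambda^{-2}\jb\tau^{-2})$. Fourier inversion finishes the proof.
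\end{proof}

In particular $\|G_\lambda(t)\|_{L^p}\lesssim\lambda^{1+d/p'}\jb\lambda^{-2}\jb{\lambda t}^{-2-d/p'}$. Summation in $\lambda$ and Bernstein's inequality give
\begin{equation}\label{Gb}
\begin{gathered}
\|G(t)\|_{L^1}\lesssim\jb t^{-1},\qquad\|G(t)\|_{L^p}\lesssim t^{-1-d/p'},\qquad\|\nabla G(t)\|_{L^1}\lesssim t^{-2}\log(2+t),\\
|G(t,x)|\lesssim|x|^{-d-1},\qquad|\widehat G(t,\xi)|\lesssim|\xi|\jb{t\xi}^{-2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{Llin}
For $1\le p\le\infty$,
\begin{align}
\|P_\lambda(G*S)(t)\|_{p,t}&\lesssim\jb\lambda^{-2}\min\{1,\Lambda\}\Big(\jb\Lambda^{-1}[S]_1+\sup_{s\in J_t}\|P_\lambda S(s)\|_{p,s}\Big),\label{lin1}\\
\|(G*S)(t)\|_{p,t}&\lesssim[S]_1+\log(2+t)\sup_{s\in J_t}\|S(s)\|_{p,s}.\label{lin2}
\end{align}
The field in \eqref{defF} satisfies $[E]_p\lesssim[S]_1+[S]_p$. If $1<p<\infty$, also $[\nabla E]_p\lesssim_p[S]_1+[S]_p$.
\end{lemma}
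\begin{proof}
For $s\notin J_t$ we have $t-s\ge\jb t/2$, and we use $\|G_\lambda(t-s)\|_{L^p}\|S(s)\|_{L^1}$. For $s\in J_t$ we use $\sum_{\lambda'\sim\lambda}\|G_{\lambda'}(t-s)\|_{L^1}\|P_\lambda S(s)\|_{L^p}$. Integration in $s$ gives \eqref{lin1}, and summation gives \eqref{lin2}. The contribution of $G*S$ to $E$ and $\nabla E$ is summable in $\lambda$ by \eqref{LPbasic}. For the contribution of $S$, use $\nabla B\in L^1$ and the Calder\'on--Zygmund inequality.
\end{proof}

There is no logarithm when the source comes from free transport. For a function $h(w,v)$ put $S_h(s,x)=\int h(x-sv,v)\,dv$. Then $\|S_h(s)\|_{L^p}\le s^{-d/p'}\|h\|_{L^1_wL^p_v}$.

\begin{lemma}\label{Lrad}
Let $t\ge1$, $1<p<\infty$ and $T_th=\int_{t/2}^tG(t-s)*_xS_h(s)\,ds$. Then $\|T_th\|_{p,t}\lesssim_p\|h\|_{L^1_wL^p_v}$. If $h$ is supported in $|v|\le R$ with $R\ge1$, then $\|T_th\|_{L^1}\lesssim_pR^{d/p'}\|h\|_{L^1_wL^p_v}$.
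\end{lemma}
\begin{proof}
We have $S_h(s,x)=s^{-d}\int h(w,(x-w)/s)\,dw$. By Minkowski's inequality and translation invariance, we may replace $S_h(s,x)$ by $s^{-d}\phi(x/s)$ with $\phi\in L^p$. Denote the resulting function by $T\phi$.

Let $\phi^\lambda$ be a Littlewood--Paley piece of $\phi$ whose multiplier equals $1$ for $\lambda t/4\le|\xi|\le2\lambda t$. Since $s\in[t/2,t]$, we have $P_\lambda T\phi=P_\lambda T\phi^\lambda$. Lemma \ref{Lker} gives $|G_\lambda(\sigma,x)|\lesssim\lambda\jb{\lambda\sigma}^{-3/2}\,\lambda^d\jb{\lambda x}^{-d-1/2}$. With the substitution $s=te^{-u}$ we obtain
\[
|P_\lambda T\phi(x)|\lesssim t^{-d}\int_{t/2}^t\lambda\jb{\lambda(t-s)}^{-3/2}(\cM\phi^\lambda)(x/s)\,ds\lesssim t^{-d}(\cM_*\cM\phi^\lambda)(x/t),
\]
where $\cM_*g(y)=\sup_{0<u_0\le\log2}u_0^{-1}\int_0^{u_0}|g(e^uy)|\,du$. The map $g\mapsto e^{du/p}g(e^u\vartheta)$ is an isometry of $L^p(\R^d)$ onto $L^p(\R\times\mathbb S^{d-1})$. Under it, $\cM_*$ is dominated by the one-dimensional maximal operator in $u$. So $\cM_*$, like $\cM$, is bounded on $L^p(\ell^2)$, and the first claim follows from (A2).

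For the second claim, use H\"older's inequality on $|x|\le2Rt$. Outside this ball, \eqref{Gb} gives $|T\phi(x)|\lesssim t|x|^{-d-1}\|\phi\|_{L^1}$, and $\|\phi\|_{L^1}\lesssim R^{d/p'}\|\phi\|_{L^p}$.
\end{proof}

\section{Estimates for characteristics}\label{S4}
Fix $q\in(q_d,\infty)$. Then $q>2$ and $d/q<2<d/q'$. If $q>d$, fix $r\in(d,q)$ and put $\kappa=d/r'-2$. If $q\le d$, put $\kappa=d/q'-2$ and fix $r>d$ so close to $d$ that $d/q-1<d/r$ and $\kappa+d/r>1$. In both cases $\kappa>0$ and
\begin{equation}\label{exps}
\frac dq-1<\frac dr<1,\qquad3+\kappa+\frac dr\ge d,\qquad\kappa+\frac dr\ \begin{cases}=1&\text{if }d=3,\\>1&\text{if }d\ge4.\end{cases}
\end{equation}

For small $\eta>0$ and $M_*<\infty$, let $\fB$ be the set of $S$ with $[S]_1\le\eta$, $[S]_q\le\eta$ and $\sup_t\|S(t)\|_{L^\infty}\le M_*$. In Sections \ref{S4}--\ref{S6} we fix $S\in\fB$ and use the notation \eqref{defF}. The last condition only serves to define the flow, and \emph{no constant in these sections depends on $M_*$}.

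By (A1), the function $m=|E|+C\cM|\nabla E|$ satisfies
\begin{equation}\label{haj}
|E(t,y)-E(t,y')|\le\min\{1,|y-y'|\}\big(m(t,y)+m(t,y')\big).
\end{equation}
Lemma \ref{Llin} and the Sobolev inequality give
\begin{gather}
\|U(t)\|_{p,t}+\|\fg(t)\|_{p,t}\lesssim\eta\log(2+t),\quad[E]_p\lesssim\eta\quad(1\le p\le q),\qquad[m]_p\lesssim_p\eta\quad(1<p\le q),\label{f1}\\
\|E(t)\|_{L^r}+\|m(t)\|_{L^q}\lesssim\eta\jb t^{-2-\kappa},\qquad\|E(t)\|_{C^{1-d/q}}\lesssim\eta\jb t^{-d/q'}\le\eta\jb t^{-2-\kappa}\ \text{ if }q>d.\label{f2}
\end{gather}

Fix $t>0$ and put $\theta_s=\jb t/(t-s)\ge1$. For $\beta<1$ and $T\ge1$,
\begin{equation}\label{theta}
\int_{\{0\le s\le t,\ T\le\jb s\le2T\}}\theta_s^\beta\,ds\lesssim_\beta T .
\end{equation}
So such factors do not affect integrals of powers of $\jb s$. We use this repeatedly. Write $m_\tau=m(\tau,X_\tau)$ and
\[
N_s=\int_s^t\jb\tau|E(\tau,X_\tau)|\,d\tau,\qquad\Gamma_s=N_s+\int_s^t\jb\tau\theta_\tau^{-1}m_\tau\,d\tau .
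\]
For a second characteristic, marked by primes, put
\[
Z_s=\int_s^t\jb\tau|E(\tau,X_\tau)-E(\tau,X'_\tau)|\,d\tau .
\]
Since $\tau-s\le\jb\tau/\theta_s$ for $s\le\tau\le t$, we have
\begin{equation}\label{YW}
|Y_s|\le N_s/\theta_s,\qquad|W_s|\le N_s/\jb s,\qquad|Y_s-Y'_s|\le Z_s/\theta_s,\qquad|W_s-W'_s|\le Z_s .
\end{equation}
Together with \eqref{haj} this yields
\begin{equation}\label{dE}
|E(\tau,X_\tau)-E(\tau,X'_\tau)|\le(m_\tau+m'_\tau)\big(\min\{1,|\ell_\tau-\ell'_\tau|\}+Z_\tau/\theta_\tau\big).
\end{equation}
Define $\cG_s=\{(x,v):\Gamma_s\le1/8\}$ and $\cG=\cG_0\subset\cG_s$. Let $\cB$ be the complement of $\cG$, and let $\cB(x)=\{v:(x,v)\in\cB\}$.

\begin{lemma}\label{Ldisp}
For $1\le p<\infty$, $0\le s<t$ and every Borel function $H$,
\[
\sup_x\|\one_{\cG_s}H(X_s)\|_{L^p_v}\lesssim(t-s)^{-d/p}\|H\|_{L^p},\qquad\|\one_{\cG_s}H(X_s)\|_{L^p(dx\,d\nu)}\lesssim\|H\|_{L^p}.
\]
The same bounds hold for $H(\ell_s)$, without the cutoff.
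\end{lemma}
\begin{proof}
Let $(x,v),(x,v')\in\cG_s$. Then $|\ell_\tau-\ell'_\tau|=\jb t|v-v'|/\theta_\tau$, so \eqref{dE} gives $Z_s\le\frac14(\jb t|v-v'|+Z_s)$. By \eqref{YW}, $|Y_s-Y_s'|\le\frac13(t-s)|v-v'|$. Therefore
\[
|X_s-X'_s|\ge\tfrac23(t-s)|v-v'| .
\]
So the restriction of $v\mapsto X_s$ to $\cG_s$ has an inverse with Lipschitz constant $\frac32(t-s)^{-1}$. This proves the first bound. On $\cG_s$ we have $\jb v\sim\jb{V_s}$, so the second bound follows because $\Phi_{s,t}$ preserves measure. The bounds for $\ell_s$ are immediate.
\end{proof}

\begin{proposition}\label{Pbad}
For almost every $x$ we have $|\cB(x)|\lesssim\eta^2\jb t^{-d}$. Moreover,
\[
\iint_{\cB}\big(\jb v^{-d-1}+\jb{V_0}^{-d-1}\big)\,dx\,dv\lesssim\eta^2 .
\]
In particular $\|\nu(\cB(\cdot))\|_{p,t}\lesssim\eta^2$ for $1\le p\le\infty$.
\end{proposition}
\begin{proof}
The field is bounded on $[0,t]$ and the flow preserves measure, so $\Gamma_0$ is locally integrable in $(x,v)$. Where $\Gamma_0$ is finite, $s\mapsto\Gamma_s$ is continuous. Hence almost every point of $\cB$ satisfies $I_1+I_2\ge1/8$, where
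\[
I_1=\int_0^t\one_{\cG_\tau}\jb\tau|E(\tau,X_\tau)|\,d\tau,\qquad I_2=\int_0^t\one_{\cG_\tau}\jb\tau\theta_\tau^{-1}m_\tau\,d\tau .
\]
By Lemma \ref{Ldisp}, \eqref{f2} and \eqref{exps}, for every $x$,
\[
\jb t^{d/r}\|I_1\|_{L^r_v}+\jb t^{d/q}\|I_2\|_{L^q_v}\lesssim\eta\int_0^t\jb\tau^{-1-\kappa}\big(\theta_\tau^{d/r}+\theta_\tau^{d/q-1}\big)\,d\tau\lesssim\eta .
\]
In the same way $\|I_1\|_{L^r(dx\,d\nu)}+\|I_2\|_{L^q(dx\,d\nu)}\lesssim\eta$. Since $q,r\ge2$, Chebyshev's inequality gives the bound on $|\cB(x)|$ and the bound with weight $\jb v^{-d-1}$. For the weight $\jb{V_0}^{-d-1}$, repeat the last estimate with $\cG_\tau$ replaced by $\{\Gamma_0-\Gamma_\tau\le1/8\}$. On this set $\jb{V_0}\sim\jb{V_\tau}$.
\end{proof}

\begin{lemma}\label{Lkick}
Let $R\ge1$. The set of $(x,v)$ with $\min_{[0,t]}|V_\tau|\le R$ and $\max_{[0,t]}|V_\tau|\ge2R$ has measure $O(R^{d-r})$, uniformly in $t$.
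\end{lemma}
\begin{proof}
On this set $R\le\int_0^t\one_{|V_\tau|\le2R}|E(\tau,X_\tau)|\,d\tau$. By \eqref{f2}, the right side has norm $O(R^{d/r})$ in $L^r(\R^{2d})$.
\end{proof}

If $q>d$, then \eqref{f2} gives $\jb v\sim\jb{V_s}$ everywhere, so the second bound of Lemma \ref{Ldisp} holds without the cutoff. In this case
\begin{equation}\label{unif}
|Y_s|+|W_s|\le2N_s\lesssim\eta\jb s^{-\kappa},\qquad\|\Gamma_0\|_{L^q(dx\,d\nu)}\lesssim\eta .
\end{equation}

\begin{lemma}\label{Lcont}
Let $q>d$ and $0<k\le1$. Suppose that $|\ell_\tau-\ell'_\tau|\le k\jb\tau$ for $s\le\tau\le t$.
\begin{enumerate}
\item[(a)] One has $Z_s\lesssim k^c\exp(\Gamma_0+\Gamma_0')$.
\item[(b)] If $\|\fg(\tau)\|_{L^\infty}\le L\jb\tau^{-5/2}$ for all $\tau$, then $Z_s\lesssim_Lk^\gamma$ for some $\gamma=\gamma(L)\in(0,1)$.
\item[(c)] If $\|\nabla E(\tau)\|_{L^\infty}\le L\jb\tau^{-3-\sigma}$ for all $\tau$, with $\sigma>0$, then $Z_s\lesssim_{L,\sigma}k$.
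\end{enumerate}
\end{lemma}
\begin{proof}
Let $2c<\min\{1,\kappa\}$. By \eqref{f2}, the times with $\jb\tau\theta_\tau\ge k^{-1/2}$ contribute to $Z_s$ at most
\[
C\int_0^t\jb\tau^{-1-\kappa}(k^{1/2}\jb\tau\theta_\tau)^{2c}\,d\tau\lesssim k^c .
\]
At all other times $|X_\tau-X'_\tau|\le z_\tau/\theta_\tau$, where $z_\tau=k^{1/2}+Z_\tau$. Thus, for $s\le s_1\le t$, \eqref{haj} and (in case (b)) \eqref{loglip} give
\[
z_{s_1}\le Ck^c+\int_{s_1}^t\jb\tau\theta_\tau^{-1}(m_\tau+m'_\tau)z_\tau\,d\tau,\qquad
z_{s_1}\le Ck^c+CL\int_{s_1}^t\jb\tau^{-3/2}\Theta(z_\tau)\,d\tau .
\]
Gronwall's lemma gives (a), and (A3) gives (b). For (c), apply Gronwall's lemma to $Z_{s_1}\le L\int_{s_1}^t\jb\tau^{-1-\sigma}(k+Z_\tau)\,d\tau$.
\end{proof}

\section{Contribution of the initial data}\label{S5}
\begin{proposition}\label{PI}
For $1\le p\le\infty$ we have $[\cI]_p\lesssim\|f_0\|_{\cX_p}$. If $q>d$, then
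\[
[G*\cI]_p\lesssim_p\|f_0\|_{\cX_p}\quad(1<p<\infty),\qquad[G*\cI]_1\lesssim_\beta\|f_0\|_{\cX_q}+\|\jb v^\beta f_0\|_{L^1}\quad(\beta>0).
\]
\end{proposition}
\begin{proof}
\textbf{(1)} By H\"older's inequality in $v$, Proposition \ref{Pbad} and preservation of measure, the set $\cB$ contributes at most $C\|f_0\|_{L^p}$ to $\|\cI(t)\|_{p,t}$. On $\cG$ we have $|Y_0|,|W_0|\le1/8$. For $t\ge1$, split $f_0$ into the pieces $f_0\one_{Q_j\times\R^d}$. The $j$-th piece involves only the $v$ with $|x-tv-j|\lesssim1$, a set of measure $O(t^{-d})$. By the same argument it contributes at most $C\|f_0\|_{L^p(Q_j\times\R^d)}$. For $t\le1$, use the pieces $f_0\one_{\R^d\times Q_j}$.

\textbf{(2)} Let $q>d$. By \eqref{Gb}, it is enough to estimate $\int_{t/2}^tG(t-s)*_x\cI(s)\,ds$ for $t\ge1$. Put $h_\tau(w,v)=f_0(\Phi_{0,\tau}(w+\tau v,v))$, so that $\cI(s)=S_{h_s}(s)$. By \eqref{unif}, the part of $h_\tau$ coming from $f_0\one_{Q_j\times\R^d}$ is supported in $|w-j|\lesssim1$. Hence $\|h_\tau\|_{L^1_wL^p_v}\lesssim\|f_0\|_{\cX_p}$.

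Identity \eqref{LPid} with $\sigma=s$ gives $\cI(s)=S_{h_t}(s)+\dv F_s$, where
\[
|F_s|\le\int_s^t(\tau-s)\|E(\tau)\|_{L^\infty}S_{|h_\tau|}(s)\,d\tau,\qquad\|F_s\|_{p,t}\lesssim\frac{(t-s)^2}{t^2}\|f_0\|_{\cX_p}.
\]
By the bound on $\nabla G$ in \eqref{Gb}, the contribution of $\dv F_s$ is $O(t^{-1}\log(2+t)\|f_0\|_{\cX_p})$. This includes $p=1$. The remaining term is $T_th_t$, and Lemma \ref{Lrad} gives the claim for $1<p<\infty$.

For the $L^1$ bound, split $h_t$ into pieces with $\jb v\sim R$, $R$ dyadic. Use Lemma \ref{Lrad} with $1/p'=\vartheta/q'$, and interpolate between $L^1$ and $L^1_wL^q_v$. Each piece contributes at most
\[
C_\vartheta R^{d\vartheta/q'}\big(R^{-\beta}\|\jb v^\beta f_0\|_{L^1}\big)^{1-\vartheta}\|f_0\|_{\cX_q}^\vartheta .
\]
This is summable in $R$ if $\vartheta>0$ is small.
\end{proof}

\begin{proposition}\label{PImod}
Let $q>d$, $f_0\in\cX_\infty$, $0<k\le1$, $|\alpha|\le k\jb t$ and $1\le p\le\infty$. Under the hypothesis on $\fg$ in Lemma \ref{Lcont}(b), $\|\delta_\alpha\cI(t)\|_{p,t}\lesssim_L\omega(k^\gamma)$. Under the hypothesis on $E$ in Lemma \ref{Lcont}(c), this holds with $\gamma=1$.
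\end{proposition}
\begin{proof}
Compare the characteristics through $(x,v)$ and $(x+\alpha,v+\alpha/\jb t)$. They satisfy $\ell'_\tau-\ell_\tau=\alpha\jb\tau/\jb t$. By Lemma \ref{Lcont}, their values $z,z'\in\R^{2d}$ at time $0$ satisfy $|z-z'|\le\varrho:=Ck^\gamma$. Let $H(z)$ be the mean of $|f_0(z+y)-f_0(z)|$ over $|y|\le2\varrho$. Comparing $f_0(z)$ and $f_0(z')$ with the mean of $f_0$ on $B(z,\varrho)$ gives $|f_0(z)-f_0(z')|\lesssim H(z)+H(z')$. Also $\|H\|_{\cX_\infty}\le\omega(2\varrho)\lesssim\omega(k^\gamma)$. Now apply Proposition \ref{PI} with $H$ in place of $f_0$.
\end{proof}

\section{Contribution of the reaction term}\label{S6}
\begin{proposition}\label{PR}
We have $[\cR]_p\lesssim_p\eta^2$ for $1\le p<\infty$, and $\|\cR(t)\|_{\infty,t}\lesssim\eta^2\log(2+t)$. If $q>d$, then
\begin{equation}\label{Rs}
\|\cR_s(t)\|_{p,t}\lesssim\eta^2\jb s^{-1-c/p}\theta_s^{d/r},\qquad1\le p\le\infty .
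\end{equation}
\end{proposition}
\begin{proof}
\textbf{(1) The set $\cB$.} Since $\frac d{ds}\mu(V_s)=E(s,X_s)\cdot\nabla\mu(V_s)$,
\[
\Big|\int_0^tR_s\,ds\Big|\lesssim|\mu(v)|+|\mu(V_0)|+\jb v^{-d-1}H,\qquad H=\int_0^t|E(s,\ell_s)|\,ds .
\]
Lemma \ref{Ldisp} gives $\|H\|_{L^r(dx\,d\nu)}+\jb t^{d/r}\sup_x\|H\|_{L^r_v}\lesssim\eta$. By Proposition \ref{Pbad} and H\"older's inequality, $\cB$ contributes $O(\eta^2+\eta^{1+2/r'})=O(\eta^2)$ to $\|\cR(t)\|_{p,t}$ for $p=1,\infty$, and hence for all $p$. If $q>d$, then $|R_s|\lesssim\eta\jb s^{-2}\jb v^{-d-1}$, so $\cB$ contributes $O(\eta^3\jb s^{-2})$ to \eqref{Rs}.

\textbf{(2) The set $\cG$.} Put $\cR_s^\cG=\int\one_\cG R_s\,dv$. On $\cG$, \eqref{haj} and \eqref{YW} give
\begin{equation}\label{Rpt}
\jb v^{d+1}|R_s|\lesssim|W_s||E(s,\ell_s)|+|Y_s|\big(m(s,\ell_s)+m_s\big)\le N_sn_s,
\end{equation}
where $n_s=\jb s^{-1}|E(s,\ell_s)|+\theta_s^{-1}(m(s,\ell_s)+m_s)$. We claim that
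\begin{align*}
\|\one_\cG N_s\|_{L^r(dx\,d\nu)}+\jb t^{d/r}\sup_x\|\one_\cG N_s\|_{L^r(d\nu)}&\lesssim\eta\jb s^{-\kappa},\\
\|\one_\cG n_s\|_{L^{r'}(dx\,d\nu)}+\jb t^{d/r'}\sup_x\|\one_\cG n_s\|_{L^{r'}(d\nu)}&\lesssim\eta\jb s^{-d/r}\theta_s^{d/r}.
\end{align*}
These bounds follow directly from Lemma \ref{Ldisp}, \eqref{f1} and \eqref{f2}, except for the last supremum when $s\in J_t$. In that case we use that $\nu$ is finite, and we estimate $E$ in $L^r$ and $m$ in $L^q$. By \eqref{exps},
\[
\|\one_\cG n_s\|_{L^{r'}(d\nu)}\lesssim\eta\jb t^{-3-\kappa-d/r}\theta_s^{d/r}+\eta\jb t^{-d}\theta_s^{d/q-1}\lesssim\eta\jb t^{-d}\theta_s^{d/r}.
\]
This proves the claim. H\"older's inequality now gives
\begin{equation}\label{Rgood}
\|\cR_s^\cG\|_{p,t}\lesssim\eta^2\jb s^{-\kappa-d/r}\theta_s^{d/r}
\end{equation}
for $p=1,\infty$, and hence for all $p$. For $d\ge4$ the proof is complete.

\textbf{(3) A gain for $d=3$.} Now $3<r<q$ and $\kappa+3/r=1$. We show that
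\begin{equation}\label{gain}
\|Y_s\|_{L^r(dx\,d\nu)}+\|W_s\|_{L^r(dx\,d\nu)}\lesssim\eta\jb s^{-\kappa-c}.
\end{equation}
The bound for $W_s$ follows from \eqref{f2}. Let $Y_s^0=\int_s^t(\tau-s)E(\tau,\ell_\tau)\,d\tau$. By \eqref{haj} and \eqref{unif},
\[
\|Y_s-Y^0_s\|_{L^r(dx\,d\nu)}\lesssim\int_s^t\jb\tau\|Y_\tau\|_{L^\infty}\|m(\tau)\|_{L^r}\,d\tau\lesssim\eta^2\jb s^{-2\kappa}.
\]
For dyadic $T$, let $Y^T$ be the part of $Y_s^0$ coming from $I_T=\{\tau\in[s,t]:T\le\jb\tau<2T\}$. Minkowski's inequality gives $\|Y^T\|_{L^q(dx\,d\nu)}\lesssim\eta T^{2-3/q'}$.

In $L^2$ we use the averaging argument of \cite{GLPS} in its dual form. The one-dimensional marginals of $\nu$ have bounded density. So Plancherel's theorem, first in $x$ and then in $\tau$, gives
\begin{align*}
\|Y^T\|^2_{L^2(dx\,d\nu)}&\lesssim\int_{\R^3}\int_\R\Big|\int_{I_T}(\tau-s)e^{i\tau u|\xi|}\widehat E(\tau,\xi)\,d\tau\Big|^2du\,d\xi\lesssim T^2\int_{I_T}\int_{\R^3}\frac{|\widehat E(\tau,\xi)|^2}{|\xi|}\,d\xi\,d\tau\\
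&\lesssim T^2\int_{I_T}\|U(\tau)\|_{L^2}\|E(\tau)\|_{L^2}\,d\tau\lesssim\eta^2\log(2+T).
\end{align*}
Thus $\|Y^T\|_{L^2(dx\,d\nu)}\lesssim\eta T^{2-3/2-1/4}$. Since $2<r<q$, interpolation gives $\|Y^T\|_{L^r(dx\,d\nu)}\lesssim\eta T^{2-3/r'-c}=\eta T^{-\kappa-c}$. Summing over $T\gtrsim\jb s$ proves \eqref{gain}.

By \eqref{gain} and the first inequality in \eqref{Rpt}, $\|\cR^\cG_s\|_{L^1}\lesssim\eta^2\jb s^{-1-c}$. Interpolation with \eqref{Rgood} for $p=\infty$ gives \eqref{Rs}, and integration in $s$ gives the other claims.
\end{proof}

The next proposition says that $\cR_s(t)$ is concentrated at frequencies near $\jb s/\jb t$.

\begin{proposition}\label{PRreg}
Let $q>d$ and $d<r_1<\infty$. Let $b$ be a nonincreasing function with $\|m(s)\|_{r_1,s}+\|m(s)\|_{r_1',s}\le b(s)$ for all $s$.
\begin{enumerate}
\item[(i)] Let $0<\gamma<1-d/r_1$, $0<k\le1$, $|\alpha|\le k\jb t$ and $1\le p\le\infty$. Then
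\[
\|\delta_\alpha\cR_s(t)\|_{p,t}\lesssim\frac{b(s)^2}{\jb s}(k\jb s)^\gamma\theta_s^{\gamma+d/r_1}+\frac{\eta^2}{\jb s^2}\varpi(k\theta_s).
\]
Here $\varpi(y)=1$ for $y\ge1$. For $y\le1$ one may take $\varpi(y)=1/\log(e/y)$ if $p\le q$. For all $p$, one may take $\varpi(y)=y^{\gamma_1}$ with $\gamma_1=\gamma_1(L)\in(0,1)$ under the hypothesis of Lemma \ref{Lcont}(b), and $\varpi(y)=y$ under that of Lemma \ref{Lcont}(c).
\item[(ii)] For every $\lambda$,
\[
\|P_\lambda\cR_s(t)\|_{\infty,t}\lesssim\Lambda\Big(\frac{b(s)^2}{\jb s^2}+\frac{\eta^2}{\jb s^3}\Big)\theta_s^{d/r_1}.
\]
\end{enumerate}
The constants may depend on $r_1,\gamma$ and on the constants in Lemma \ref{Lcont}.
\end{proposition}
\begin{proof}
\textbf{(1) A bilinear estimate.} Let $s\le\tau<t$, and let $\mathcal O\subset\R^{2d}$. Suppose that $y_s(x,v)$ and $y_\tau(x,v)$ satisfy the conclusions of Lemma \ref{Ldisp} at the times $s$ and $\tau$, with cutoff $\one_{\mathcal O}$. Then, for $1\le p\le\infty$,
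\begin{equation}\label{bil}
\Big\|\int\one_{\mathcal O}\,m(s,y_s)m(\tau,y_\tau)\,d\nu\Big\|_{p,t}\lesssim b(s)^2\jb s^{-d/r_1}\jb\tau^{-d/r_1'}(\theta_s\theta_\tau)^{d/r_1}.
\end{equation}
For $p=1,\infty$ this is H\"older's inequality, with the first factor in $L^{r_1'}$ and the second in $L^{r_1}$. When $p=\infty$ and $s\in J_t$, we bound the $L^{r_1'}(d\nu)$ norm of the first factor by its $L^{r_1}(d\nu)$ norm. The other values of $p$ follow by interpolation.

\textbf{(2) Proof of (i).} Put $k_1=k\theta_s$. If $k_1\ge1$, we bound $\cR_s$ itself, by \eqref{Rpt} and \eqref{bil} on $\cG$ and by Proposition \ref{Pbad} on $\cB$. So let $k_1\le1$.

Put $u=\alpha/(t-s)$, so that $|u|\le k_1$, and let primes refer to the characteristic through $(x+\alpha,v+u)$. Then
\[
\ell'_s=\ell_s,\qquad|\ell'_\tau-\ell_\tau|\le k_1\jb\tau\quad(s\le\tau\le t),\qquad\delta_\alpha\cR_s=\int(R'_s-R_s)\,dv .
\]
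The translation changes $dx\,d\nu$ by a bounded factor, so Section \ref{S4} applies to the primed quantities. We pass from $R_s$ to $R_s'$ by first replacing $v$ by $v+u$ in the arguments of $\nabla\mu$, and then replacing $(Y_s,W_s)$ by $(Y'_s,W'_s)$. This gives
\[
\jb v^{d+1}|R'_s-R_s|\lesssim k_1N_s\big(m(s,\ell_s)+m_s\big)+Z_s(m_s+m'_s).
\]

Suppose first that both points lie in $\cG$. Then the last term of \eqref{dE} contributes at most $Z_s/4$ to $Z_s$, and therefore
\[
k_1N_s+Z_s\lesssim\int_s^t\jb\tau(k_1\jb\tau)^\gamma(m_\tau+m'_\tau)\,d\tau .
\]
Apply \eqref{bil}. The integral in $\tau$ converges because $d/r_1'-2\ge1-d/r_1>\gamma$. The result is $b(s)^2k_1^\gamma\jb s^{2-d+\gamma}\theta_s^{d/r_1}$, which is at most the first term in (i).

Let $\mathcal O$ be the set where one of the two points lies in $\cB$. There we use
\[
\jb v^{d+1}|R'_s-R_s|\lesssim\|E(s)\|_{C^{0,\beta}}\min\{1,k_1+Z_s\}^\beta ,
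\]
with $\beta=1-d/q$, or with $\beta=1$ in case (c). The second and third choices of $\varpi$ follow from \eqref{f2}, Lemma \ref{Lcont} and Proposition \ref{Pbad}.

For the first choice we use Lemma \ref{Lcont}(a). Distinguishing whether $\Gamma_0+\Gamma_0'$ exceeds $\frac c2\log(1/k_1)$, we find
\[
\min\{1,k_1+Z_s\}^\beta\lesssim\frac{1+\Gamma_0+\Gamma_0'}{\log(e/k_1)} .
\]
By H\"older's inequality, \eqref{unif} and Proposition \ref{Pbad}, we have $\|\int\one_{\mathcal O}(1+\Gamma_0+\Gamma'_0)\,d\nu\|_{p,t}\lesssim\eta^2+\eta^{1+2/q'}\lesssim\eta^2$ for $p=1$ and $p=q$. This proves (i).

\textbf{(3) Proof of (ii).} Apply \eqref{LPid} with $\sigma=t$ to $g(\tau)=(E(s)\cdot\nabla\mu)\circ\Phi_{s,\tau}$. It gives
\[
\cR_s(t)=\dv_x\int_s^t(t-\tau)\int E(\tau,\ell_\tau)\,g(\tau,\ell_\tau,v)\,dv\,d\tau .
\]
Here $|g(\tau,\ell_\tau,v)|\lesssim\jb v^{-d-1}|E(s,X^\tau_s)|$, where $X^\tau$ is the characteristic through $(x,v)$ at time $t$ for the field $E\one_{[0,\tau]}$. This field satisfies \eqref{haj} and \eqref{f2}, so Lemma \ref{Ldisp} and Proposition \ref{Pbad} apply to it. On its set $\cG$ we use \eqref{bil}, and on its set $\cB$ we use $\|E(s)\|_{L^\infty}\|E(\tau)\|_{L^\infty}\lesssim\jb s^{-2}\jb\tau^{-2}$. Integration in $\tau$ and Bernstein's inequality give (ii).
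\end{proof}

\begin{corollary}\label{CR}
Let $q>d$, $0<k\le1$ and $|\alpha|\le k\jb t$. Then $\|\delta_\alpha\cR(t)\|_{p,t}\lesssim\eta^2/\log(e/k)$ for $1\le p\le q$. Under the hypothesis of Lemma \ref{Lcont}(b), $\|\delta_\alpha\cR(t)\|_{p,t}\lesssim_{p,L}\eta^2k^\gamma$ for $1\le p<\infty$, with $\gamma=\gamma(p,L)>0$.
\end{corollary}
\begin{proof}
For $\jb s\ge k^{-1/2}$ use \eqref{Rs}. For $\jb s\le k^{-1/2}$ use Proposition \ref{PRreg}(i) with $r_1=r$ and $b=C\eta$. For the first claim, note that $\varpi(k\theta_s)\lesssim\theta_s^{1/2}/\log(e/k)$.
\end{proof}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}\label{S7}
Let $S\in\fB$. Since $q>d/2$, we have $\|U(t)\|_{L^\infty}\lesssim\|\fg(t)\|_{L^q}\lesssim\eta\jb t^{-d/q'}\log(2+t)$. By \eqref{f1},
\begin{equation}\label{AU}
\|A(U(t))\|_{p,t}+\|\nabla A(U(t))\|_{p,t}\lesssim\eta^2\jb t^{-1}
\end{equation}
for $1\le p\le q$. If $q>d$, then $2d/q'>d+1$, so \eqref{AU} holds for $1\le p\le\infty$. By \eqref{lin2}, $[G*A(U)]_p\lesssim\eta^2$ in the same ranges.

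\begin{proposition}\label{Pex}
Let $q_d<q<\infty$, $f_0\in\cX_\infty$ and $\eps=\|f_0\|_{\cX_q}\le\eps_0$. Then $\cF$ has a fixed point in $\fB$, with $\eta=C\eps$ and $M_*=C\|f_0\|_{\cX_\infty}$. The corresponding solution is the only one with $\rho\in L^\infty_{loc}([0,\infty);L^\infty)$.
\end{proposition}
\begin{proof}
Propositions \ref{PI} and \ref{PR} and the bounds on $A(U)$ show that $\cF(\fB)\subset\fB$, if $C$ is large and $\eps_0$ is small. Convergence and uniqueness follow from the classical log-Lipschitz argument; compare \cite{MP,Lo}.

Let $U^1,U^2$ be two potentials with $(1-\Delta)U^i$ bounded on $[0,T]\times\R^d$. Constants $C_T$ may depend on these bounds and on $f_0$. Put
\[
e(t)=\sup_{s\le t}\|(U^1-U^2)(s)\|_{W^{1,\infty}},\qquad D(t)=\sup_{s\le\tau\le t}\|X^1_{\tau,s}-X^2_{\tau,s}\|_{L^\infty}.
\]
By \eqref{loglip},
\begin{equation}\label{st1}
D(t)\le C_T\int_0^t\big(e+\Theta(D)\big)\,ds .
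\end{equation}
Velocities change by at most $C_T$, so $\|\int|g|\circ\Phi^i_{s,t}\,dv\|_{L^\infty}\le C_T\sum_j\|g\|_{L^\infty(\R^d\times Q_j)}$. Moreover
\[
\Big(\mathbf k*\int g\circ\Phi^i_{s,t}\,dv\Big)(x)=\iint\mathbf k\big(x-X^i_{t,s}(y,v)\big)g(y,v)\,dy\,dv .
\]
Apply this and \eqref{kD} with $g=f_0$ and $g=E^1(s)\cdot\nabla\mu$. The terms containing $(E^1-E^2)(s)$ are bounded by $C_Te(s)$. We obtain
\begin{equation}\label{st2}
\|(1-\Delta)^{-1}(H^1-H^2)(t)\|_{W^{1,\infty}}\le C_T\Big(\Theta(D(t))+\int_0^te\,ds\Big),
\end{equation}
where $H^i$ is either $\cI^i+\cR^i$ or the density of the function \eqref{duh}.

For two solutions, \eqref{st2} and $|A'|\le1/2$ give $e\le C_T(\Theta(D)+\int_0^te)$. Hence $e\le C_T\Theta(D)$, and \eqref{st1} and (A3) give $D=e=0$. Since solutions are given by \eqref{duh}, by (A4), this proves uniqueness.

For existence let $S^0=0$ and $S^{n+1}=\cF(S^n)$. Let $e_{n,l}$ and $D_{n,l}$ refer to the pair $(S^n,S^l)$. By \eqref{st2} and $\|G(t)\|_{L^1}\lesssim1$,
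\[
e_{n+1,l+1}(t)\le C_T\Big(\Theta(D_{n,l}(t))+\int_0^te_{n,l}\,ds\Big)+C\eta\,e_{n,l}(t),
\]
where $C$ is independent of $T$ and $M_*$. Take the upper limit as $n,l\to\infty$ here and in \eqref{st1}, and absorb the last term. The previous argument shows that both upper limits vanish. By \eqref{st2}, $S^n(t)$ converges weakly for every $t$. The limit $S$ lies in $\fB$ and has potential $\lim U^n$. The same estimates for the pair $(S^n,S)$ give $S=\cF(S)$.
\end{proof}

\begin{lemma}\label{Lcomp}
Let $f_0^n\in\cX_\infty$, $|f_0^n|\le H$ with $\|H\|_{\cX_q}\le\eps_0$, and $f^n_0\rightharpoonup f_0$ in $L^q$. A subsequence of the solutions from Proposition \ref{Pex} converges to a solution with datum $f_0$, in the sense that, for every $t$, $f^n(t)\rightharpoonup f(t)$ and $\rho^n(t)\rightharpoonup\rho(t)$ in $L^q$, and $U^n(t)\rightharpoonup U(t)$ in $W^{2,q}$.
\end{lemma}
\begin{proof}
By \eqref{duh} and \eqref{f1}, $f^n$ is bounded in $L^1\cap L^q$ on bounded time intervals. Since $q>2$, the equation makes $f^n$ equicontinuous in time as a distribution. So, along a subsequence, $f^n(t)\rightharpoonup f(t)$ for every $t$. Lemma \ref{Lkick} gives
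\[
\iint_{|v|>2R}|g\circ\Phi^n_{s,t}|\,dx\,dv\le\|g\one_{|v|>R}\|_{L^1}+CR^{(d-r)/q'}\|g\|_{L^q}.
\]
Taking $g=H$ and $g=E^n(s)\cdot\nabla\mu$, we see that $\iint_{|v|>2R}|f^n(t)|\to0$ as $R\to\infty$, uniformly in $n$. Hence $\rho^n(t)\rightharpoonup\int f(t)\,dv$.

The sequence $U^n(t)$ is bounded in $W^{2,q}$, and so is compact for locally uniform convergence. Each limit point is the unique small solution of $-\Delta U+U=\rho(t)+A(U)$. Thus $E^n(t)\to E(t)$ in $L^q_{loc}$, and we can pass to the limit in $E^nf^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{(1) Decay.} First let $f_0\in\cX_\infty$. For the solution of Proposition \ref{Pex}, \eqref{T1a} follows from Lemma \ref{Llin} and \eqref{AU}. Moreover
\begin{equation}\label{rho}
\rho=(\cI+G*\cI)+(\cR+G*\cR)+G*A(U).
\end{equation}
Let $q>d$. By Propositions \ref{PI} and \ref{PR}, only $G*\cR$ remains to be estimated. Corollary \ref{CR}, \eqref{LPbasic} and \eqref{lin1} give
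\[
\|P_\lambda(G*\cR)(t)\|_{p,t}\lesssim\eta^2\frac{\min\{1,\Lambda\}}{\log(e+\Lambda)},\qquad1\le p\le q .
\]
This dyadic sequence belongs to $\ell^{\min\{p,2\}}$ for $p>1$. So (A2) gives \eqref{T1b}.

For $p=1$ the bound improves. In the proof of Proposition \ref{PRreg}(i), the same case distinction gives $\min\{1,k_1+Z_s\}^{1-d/q}\lesssim(1+\Gamma_0+\Gamma_0')^2/\log^2(e/k_1)$. On $\mathcal O$ we have $(1+\Gamma_0+\Gamma'_0)^2\lesssim(\Gamma_0+\Gamma_0')^q$, whose integral against $dx\,d\nu$ is $O(\eta^2)$ by \eqref{unif}. So for $p=1$ the logarithm may be squared in Corollary \ref{CR} and in the last display. Summing in $\lambda$ gives $[G*\cR]_1\lesssim\eta^2$, and the $L^1$ bound on $\rho$ follows.

For general $f_0$, apply Lemma \ref{Lcomp} to $f_0^n=f_0\one_{\{|f_0|+|x|+|v|\le n\}}$. All the bounds are uniform in $n$ and pass to the weak limit.

\textbf{(2) Scattering.} The field $(v,E)$ is divergence free and belongs to $W^{1,q}_{loc}$. Also
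\[
\frac{|E(x)|}{\jb v}\le1+\one_{|v|\le|E(x)|}\frac{|E(x)|}{\jb v},
\]
and the last term has integral $O(\|E\|_{L^d}^d)$. So (A4) applies: there is a measure-preserving flow, defined almost everywhere, and \eqref{duh} holds. Lemma \ref{Lkick} holds for this flow with the same proof.

Fix $s\ge0$ and put $\Psi_t(w,v)=\Phi_{s,t}(w+tv,v)$. Since $\int_0^\infty\|E(s)\|_{L^q}\,ds<\infty$, it suffices to show that $g\circ\Psi_t$ converges in $L^q$ for every $g\in L^q$. By density we may take $g\in C^1_c$. Let $s\le t<t'$. The two characteristics defining $\Psi_t(w,v)$ and $\Psi_{t'}(w,v)$ have the same line $\ell_\tau=w+\tau v$. By \eqref{haj} and Gronwall's lemma, almost everywhere,
\[
|\Psi_t-\Psi_{t'}|\le e^{H_1}H_2,\qquad H_1=\int_0^t\jb\tau(m_\tau+m'_\tau)\,d\tau,\qquad H_2=\int_t^{t'}\jb\tau m'_\tau\,d\tau .
\]
Let $\mathcal O$ be the set where $g\circ\Psi_t$ or $g\circ\Psi_{t'}$ is nonzero. Its measure is bounded independently of $t,t'$. Let $R$ be large. By Lemma \ref{Lkick}, applied with $R$ and with $2R$, both characteristics satisfy $|V|\le4R$ on $\mathcal O$, apart from a subset of measure $O(R^{d-r})$. On the rest of $\mathcal O$ we have $\|H_1\|_{L^q}\lesssim R^{d/q}$ and $\|H_2\|_{L^q}\lesssim R^{d/q}\jb t^{-\kappa}$. Therefore $g\circ\Psi_t-g\circ\Psi_{t'}\to0$ in measure as $t\to\infty$, uniformly in $t'>t$. This difference is bounded and vanishes outside $\mathcal O$, so it tends to zero in $L^q$.
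\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Existence and uniqueness are given by Proposition \ref{Pex}, and $\eta\lesssim M$ by \eqref{Xint}. Below, $\gamma>0$ is a small exponent that may decrease from line to line. Put $\Omega(k)=\omega(k^\gamma)+Mk^\gamma$ for $k\le1$, and $\Omega(k)=\Omega(1)$ for $k>1$. Then $\Omega\lesssim M$. With $T$ dyadic, a change of variables gives
\begin{equation}\label{dini}
\sum_{1\le T\le\jb t}\Omega(1/T)\lesssim\mathcal D(t).
\end{equation}

\textbf{(1) All terms except $\cR$ in $L^\infty$.} Propositions \ref{PI} and \ref{PR} and \eqref{lin2} give $\|\fg(t)\|_{\infty,t}\lesssim M\log^2(2+t)$. So Lemma \ref{Lcont}(b) applies with $L=CM_0$. For $|\alpha|\le k\jb t$ and $k\le1$, Proposition \ref{PImod}, \eqref{AU} and Corollary \ref{CR} give
\begin{equation}\label{mods}
\|\delta_\alpha\cI(t)\|_{p,t}+\|\delta_\alpha A(U(t))\|_{p,t}\lesssim\Omega(k)\quad(p\le\infty),\qquad\|\delta_\alpha\cR(t)\|_{p,t}\lesssim_p\eta^2k^{\gamma(p)}\quad(p<\infty).
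\end{equation}
Summing \eqref{lin1}, we obtain $[G*\cR]_p\lesssim_p\eta^2$ for $p<\infty$ and $\|(G*\cI)(t)\|_{p,t}\lesssim\mathcal D(t)$ for all $p$. With \eqref{rho}, Proposition \ref{PI} and Lemma \ref{Llin}, this proves (i) and (ii), except for the contribution of $\cR$ when $p=\infty$.

\textbf{(2) The reaction term in $L^\infty$.} Let $p\in\{r,r'\}$. Writing a function $g$ as its mollification at scale one plus a remainder, one sees that $\|\nabla(1-\Delta)^{-1}g\|_{W^{1,p}}\lesssim\sup_{|\alpha|\le1}\|\delta_\alpha g\|_{L^p}$. We apply this to $S$, and we use \eqref{lin1} for $G*S$. By \eqref{mods},
\[
\|m(t)\|_{p,t}\lesssim\Omega(1/\jb t)+\sum_\lambda\min\{\lambda,\lambda^{-2}\}\,\Omega(1/\Lambda)\lesssim\Omega(\jb t^{-1/2}).
\]
After halving $\gamma$, we may thus use Proposition \ref{PRreg} with $r_1=r$ and $b(s)=C\min\{\eta,\Omega(1/\jb s)\}$.

For $\Lambda\ge1$, apply part (i) of that proposition with $k=1/\Lambda$ when $\jb s\le\Lambda$, and part (ii) when $\jb s>\Lambda$. For $\Lambda\le1$, use Bernstein's inequality and $[\cR]_1\lesssim\eta^2$. By \eqref{theta} this gives
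\begin{equation}\label{clam}
\|P_\lambda\cR(t)\|_{\infty,t}\lesssim c_\lambda(t):=\eta\sum_{1\le T\le\jb t}\Omega(1/T)\min\Big\{\frac T\Lambda,\frac\Lambda T\Big\}^\gamma .
\end{equation}
Here the terms of size $\eta^2\min\{\Lambda,1/\Lambda\}^\gamma$ are absorbed by the term $T=1$. By \eqref{lin1}, the same bound holds for $G*\cR$. Since $\sup_\lambda c_\lambda\lesssim\eta M$, \eqref{LPbasic} completes the proof of (i). By \eqref{dini}, $\sum_\lambda c_\lambda(t)\lesssim\eta\mathcal D(t)$. Hence
\begin{equation}\label{Rinf}
\|(\cR+G*\cR)(t)\|_{\infty,t}\lesssim\eps\,\mathcal D(t),
\end{equation}
which completes the proof of (ii).

\textbf{(3) H\"older data.} For $0<\sigma\le a$, let $(H_\sigma)$ be the statement that $\|P_\lambda S(t)\|_{p,t}\lesssim M_1\jb\Lambda^{-\sigma}$ for $p=1,\infty$ and all $\lambda,t$. By \eqref{mods} and \eqref{clam}, it holds for some $\sigma>0$.

Assume $(H_\sigma)$. By \eqref{lin1}, $\fg$ satisfies the same bound. Then \eqref{LPbasic} gives
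\[
\|E(t)\|_{p,t}+\|\nabla E(t)\|_{p,t}\lesssim M_1\jb t^{-\sigma},\qquad1\le p\le\infty .
\]
So Lemma \ref{Lcont}(c) applies, and $\|\delta_\alpha\cI(t)\|_{p,t}\lesssim M_1k^a$ by Proposition \ref{PImod}. Put $\sigma_1=\min\{a,3\sigma/2\}$ and choose $r_1$ with $a<1-d/r_1$. Proposition \ref{PRreg}(i), with $b(s)=CM_1\jb s^{-\sigma}$ and exponent $\sigma_1$, gives $\|\delta_\alpha\cR(t)\|_{p,t}\lesssim M_1k^{\sigma_1}$. With \eqref{AU}, this proves $(H_{\sigma_1})$.

After finitely many steps we reach $(H_a)$. Thus $\|\fg(t)\|_{\dot B^a_{p,\infty}}\lesssim M_1\jb t^{-a-d/p'}$ for $p=1,\infty$. Together with (ii) and \eqref{AU}, this proves (iii).
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S8}
Fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\int\chi=1$. We first show that all intermediate scales in velocity produce asymptotically the same nonzero linear response.

\begin{lemma}\label{Lcn}
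There are $v_0\in\R^d$, $c_*\ne0$ and $\psi\in C^\infty_c(\{1<|v|<2\})$ with $0\le\psi\le1$ such that the following holds. Let $S_n(t,x)=\int\chi(x-tv)\psi(2^n(v-v_0))\,dv$ and $c_n(t)=t^d(S_n+G*S_n)(t,tv_0)$ for $n,t\ge1$. Then $|c_n(t)|\lesssim\min\{1,(2^{-n}t)^d\}$, and $c_n(t)\to c_*$ as $\min\{n,2^{-n}t\}\to\infty$.
\end{lemma}
\begin{proof}
By \eqref{Gb}, the times $s\le t/2$ contribute $O(2^{-nd})$ to $c_n(t)$. We have $\widehat{S_n}(s,\xi)=2^{-nd}\widehat\chi(\xi)e^{-isv_0\cdot\xi}\widehat\psi(2^{-n}s\xi)$. With $\xi=2^n\zeta/t$, this gives
\[
c_n(t)=\frac1{(2\pi)^d}\int\widehat\chi(\xi)\Big[\widehat\psi(\zeta)+\int_0^{t/2}\widehat G(\sigma,\xi)e^{i\sigma v_0\cdot\xi}\,\widehat\psi\big((1-\tfrac\sigma t)\zeta\big)\,d\sigma\Big]d\zeta+O(2^{-nd}).
\]
By \eqref{Gb} the bracket is $O(\jb\zeta^{-d-1})$, which gives the upper bound.

Substitute $u=\sigma|\xi|$, so that $\sigma/t=2^{-n}u/|\zeta|$. Dominated convergence shows that the bracket differs from
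\[
\widehat\psi(\zeta)\big(1+\widetilde G(-v_0\cdot\xi,\xi)\big)=\frac{\widehat\psi(\zeta)}{1-(1+|\xi|^2)^{-1}K_0(-v_0\cdot\zeta,\zeta)}
\]
by $o(1)$ in $L^1_\zeta$ as $n\to\infty$, uniformly in $t$. Hence $c_n(t)$ tends to
\[
c_*=(2\pi)^{-d}\int\mathfrak m(\zeta)\widehat\psi(\zeta)\,d\zeta,\qquad\mathfrak m(\zeta)=\big(1-K_0(-v_0\cdot\zeta,\zeta)\big)^{-1}.
\]
The symbol $\mathfrak m$ is homogeneous of degree zero, and it is bounded by Assumption \ref{A1}.

Suppose that $\mathfrak m$ were constant for every $v_0$. Take orthonormal vectors $e_1,e_2$ and $v_0=-\tau e_1-Re_2$. Then $K_0(\tau,e_1)=K_0(R,e_2)$, which tends to zero as $R\to\infty$. But $K_0(\cdot,e_1)$ is the Fourier transform of $-t\widehat\mu(te_1)\one_{t>0}$, which is nonzero because $\widehat\mu(0)=1$. So we can fix $v_0$ such that $\mathfrak m$ is not constant. Then $\mathfrak m$ is not a polynomial, so its Fourier transform is not supported at the origin. By homogeneity it does not vanish on $\{1<|v|<2\}$. Every real test function is a difference of nonnegative ones, so a suitable $\psi$ exists.
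\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Fix $q>d$ and put
\[
a_n=\omega_*(2^{-20n}),\qquad\phi(v)=\sum_{n\ge1}a_n\psi(2^n(v-v_0)),\qquad h(w,v)=\delta\chi(w)\phi(v).
\]
The summands have disjoint supports. The nonlinear flow could smear the singularity at $v_0$, so we prescribe $h$ at $t=\infty$.

\textbf{(1) Choice of the datum.} Let $B_0$ be a ball containing the unit neighbourhood of $\operatorname{supp}h$, and let $\mathcal K=\{f_0:0\le f_0\le\delta\one_{B_0}\}$. For $f_0\in\mathcal K$ and small $\delta$, Theorem \ref{T2} and its proof give
\begin{equation}\label{small}
\|E(t)\|_{L^\infty}\lesssim\delta\jb t^{-3},\qquad\|\fg(t)\|_{L^\infty}\lesssim\delta\jb t^{-5/2}.
\end{equation}
The time derivative of $(X_{t,0}-tV_{t,0},V_{t,0})$ is $(-tE,E)(t,X_{t,0})$. So these measure-preserving maps converge uniformly to a continuous map $\Xi$, with $|\Xi(z)-z|\lesssim\delta$. By Fatou's lemma, $|\Xi^{-1}(O)|\le|O|$ for open sets $O$. Hence preimages of null sets are null.

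The set $\mathcal K$ is convex, compact and metrizable for the weak-$*$ topology, and $f_0\mapsto h\circ\Xi$ maps it into itself. This map is continuous. Indeed, if $f_0^n\rightharpoonup f_0$, then Lemma \ref{Lcomp} and uniqueness give $E^n(t)\to E(t)$ locally uniformly for every $t$. By \eqref{small} and (A3), $\Xi^n\to\Xi$ pointwise. Since $h$ is continuous outside the null set $\{v=v_0\}$, we get $h\circ\Xi^n\to h\circ\Xi$ almost everywhere. The Schauder--Tychonoff theorem gives $f_0\in\mathcal K$ with $f_0=h\circ\Xi$.

\textbf{(2) Its modulus of continuity.} Take two characteristics starting at distance $\varrho\le1$, and let $z(t)=\varrho+\sup_{\tau\le t}|V_\tau-V'_\tau|$. Their positions differ by at most $\jb tz(t)$. By \eqref{loglip} and \eqref{small},
\[
z(t)\le2\varrho+C\delta\int_0^t\jb\tau^{-3/2}\Theta(z(\tau))\,d\tau .
\]
So $z\lesssim\varrho^{1/2}$ by (A3). The two values of $\Xi$ therefore differ by at most
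\[
C\varrho+C\int_0^\infty\jb\tau^{-3/2}(\jb\tau\varrho^{1/2})^{1/4}\,d\tau\lesssim\varrho^{1/8},
\]
which is at most $\varrho^{1/10}$ for small $\varrho$. If $|v-v'|\le\varrho^{1/10}$, then
\[
|\phi(v)-\phi(v')|\lesssim\sup_na_n\min\{1,2^n\varrho^{1/10}\}\le\omega_*(\varrho)+\varrho^{1/20},
\]
as one sees by comparing $2^n$ with $\varrho^{-1/20}$. Since $f_0$ is supported in $B_0$, this gives the bound on $\omega$.

\textbf{(3) The lower bound.} Let $t\ge1$. By \eqref{small},
\[
f_0(\Phi_{0,t}(x,v))=h\big(x-tv+O(t^{-1}),v+O(t^{-2})\big).
\]
Also $|\phi(v+u)-\phi(v)|\lesssim|u|/|v-v_0|$. Therefore
\[
|(\cI-S_h)(t,x)|\lesssim\delta\int_{|x-tv|\lesssim1}\Big(\frac1t+\frac1{t^2|v-v_0|}\Big)dv\lesssim\delta t^{-d-1}.
\]
Now \eqref{rho}, \eqref{lin2} and \eqref{Rinf} give
\[
t^d\|(\rho-S_h-G*S_h)(t)\|_{L^\infty}\lesssim\delta+\delta^2\int_{1/t}^1\omega_*(\varrho)\frac{d\varrho}\varrho .
\]
The function $(S_h+G*S_h)(t,\cdot)$ is continuous. By Lemma \ref{Lcn} and the monotonicity of $\omega_*$,
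\[
t^d|(S_h+G*S_h)(t,tv_0)|=\delta\Big|\sum_na_nc_n(t)\Big|\ge\delta\Big(\frac{|c_*|}2\sum_{2^n\le t}a_n-C\Big)\ge\delta\Big(c\int_{1/t}^1\omega_*(\varrho)\frac{d\varrho}\varrho-C'\Big).
\]
For small $\delta$ the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
As in \cite{BGK}, we prescribe the potential and find the distribution of trapped particles by Abel inversion. Let $\sigma\ge0$ be smooth and radial, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For $\delta,L\in(0,1]$ consider
\[
-\Delta u+L^2\Big(u+\frac{e^{\delta u}-1}\delta\Big)=\sigma .
\]
Monotone iteration between $0$ and $(L^2-\Delta)^{-1}\sigma$ gives a smooth radial solution, bounded uniformly in $\delta$ and $L$. By comparison,
\[
(CL^2-\Delta)^{-1}\sigma\le u\le(L^2-\Delta)^{-1}\sigma .
\]
Together with elliptic estimates, this shows that $u\to(-\Delta)^{-1}\sigma$ in $C^\infty_{loc}$ as $L\to0$, uniformly in $\delta$.

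So there is $L_0>0$ such that, for $L\le L_0$, the radial derivative of $u$ is at most $-c$ for $1\le|x|\le2$, and $u$ is superharmonic for $|x|<1$. For $|x|>2$ it is subharmonic and tends to zero. Thus $u\ge u|_{|x|=1}$ for $|x|\le1$, and $u\le u_*:=u|_{|x|=2}$ for $|x|\ge2$. Consequently $\sigma=\Sigma(u)$, where $\Sigma$ is smooth, vanishes on $(-\infty,u_*]$, and has derivatives bounded uniformly in $\delta$ and $L$.

Let $I^\beta$ denote the Riemann--Liouville integral from $-\infty$, and put $\varphi=(2\pi)^{-d/2}I^{d/2}\Sigma^{(d)}$. This function is smooth, vanishes on $(-\infty,u_*]$, and is uniformly bounded on $(-\infty,\max u]$. In polar coordinates,
\[
\int_{\R^d}\varphi(y-|v|^2/2)\,dv=(2\pi)^{d/2}I^{d/2}\varphi(y)=\Sigma(y).
\]
Define $U(x)=-\delta u(x/L)$ and
\[
f=(e^{-U}-1)\mu(v)-\delta^{1-d/2}L^{-2}\varphi\Big(-\frac{U+|v|^2/2}\delta\Big).
\]
Then $\mu+f$ is a function of $U+|v|^2/2$, and
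\[
\rho=e^{-U}-1-\delta L^{-2}\sigma(x/L)=-\Delta U+U .
\]
So $f$ is a stationary solution with $E\not\equiv0$.

The first term of $f$ is at most $C\delta\min\{1,L/|x|\}e^{-|x|/2}\mu(v)$. It tends to zero in $\cX_q$ if $\delta\to0$ or $L\to0$. The second term is supported in $|x|\le2L$, $|v|\lesssim\delta^{1/2}$. Its norm in $\cX_q$ is therefore $O(\delta^{1-d/(2q')}L^{d/q-2})$. If $q<d/(d-2)$, fix $L=L_0$ and let $\delta\to0$. If $q<d/2$, fix a small $\delta$ and let $L\to0$.
\end{proof}

\section{Appendix}
We state the classical results used above.
\begin{enumerate}
\item[(A1)] (See \cite{Ha,CDL}.) If $g\in W^{1,1}_{loc}(\R^d)$, then
\[
|g(y)-g(y')|\le C_d|y-y'|\big(\cM|\nabla g|(y)+\cM|\nabla g|(y')\big)
\]
at all Lebesgue points $y,y'$ of $g$. In particular this holds everywhere if $g$ is continuous.
\item[(A2)] Let $1<p<\infty$. The operator $\cM$ is bounded on $L^p(\R^d;\ell^2)$ \cite{FS}. The Littlewood--Paley theorem states that $\|g\|_{L^p}\sim_p\|(\sum_\lambda|P_\lambda g|^2)^{1/2}\|_{L^p}$. The bound on the square function holds for the dyadic dilates of any smooth multiplier supported in an annulus. Consequently $\|g\|_{L^p}$ is bounded by a constant times the $\ell^{\min\{p,2\}}$ norm of $(\|P_\lambda g\|_{L^p})_\lambda$.
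\item[(A3)] (Osgood's lemma.) Let $w\ge0$ with $\int w\le W$, and let $0\le z_0\le C_0$. If $z\ge0$ is locally bounded and $z(t)\le z_0+\int_0^tw\,\Theta(z)\,ds$, then $z(t)\lesssim_{W,C_0}z_0^{\exp(-W)}$.
\item[(A4)] (DiPerna and Lions \cite{DL}.) Let $2\le q<\infty$. Let $\mathbf b\in L^1(0,T;W^{1,q}_{loc}(\R^n))$ be divergence free, with $\mathbf b(t,z)/\jb z\in L^1(0,T;L^1)+L^1(0,T;L^\infty)$. Then $\mathbf b$ has a unique measure-preserving flow, defined almost everywhere. For data in $L^q$ and a source in $L^1(0,T;L^q)$, the transport equation has a unique solution in $L^\infty(0,T;L^q)$. It is given by integration along this flow.
\end{enumerate}

\end{document}
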